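\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hc}{\mathrm{h.c.}}
\DeclareMathOperator{\ispec}{inf\,spec}

\newtheorem{teo}{Theorem}[section]
\newtheorem{dfn}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The two-dimensional Rayleigh gas]{Binding energy and stability of the two-dimensional quantum Rayleigh gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
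We study $n$ test particles in the plane, coupled by zero-range forces to $N$ harmonic oscillators. Let $\kappa$ be the ratio of the oscillator mass to the test particle mass and $B$ the two-body binding energy. For a target contained in a fixed region we prove that the ground state energy is $-(C_\star+o(1))BN^{n(1+\kappa)}$ as $N\to\infty$, and we identify $C_\star$. We deduce a sharp stability transition for an infinite target of positive density. With one test particle the energy is bounded below if $\kappa<1$ and unbounded if $\kappa>1$. For equal masses the transition occurs at a critical value of $B$, which we express through $C_\star$. Two test particles always make the target collapse.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quantum Rayleigh gas in $\R^2$: a fixed number $n\geqslant1$ of test particles, coupled by zero-range forces to a target of $N$ harmonic oscillators. Its formal Hamiltonian is
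\begin{equation}\label{ham}
H_N^\omega=-\kappa\sum_{i=1}^n\Delta_{x_i}+\sum_{j=1}^N\big(-\Delta_{y_j}+\omega^2|y_j-R_j|^2-2\omega\big)-\mbox{``}\sum_{i,j}\de(x_i-y_j)\mbox{''}.
\end{equation}
The $R_j$ are the equilibrium positions, and $\kappa>0$ is the mass of an oscillator divided by that of a test particle. The strength of the contact force is fixed by the binding energy $B>0$ of an isolated pair. Rigorous definitions are given in Sections \ref{s:pre} and \ref{s:pre2}.

The model goes back to Fermi's work on slow neutrons \cite{F}. Dell'Antonio, Finco and Teta \cite{DFT2} defined it by means of quadratic forms. Correggi, Dell'Antonio and Finco \cite{CDF} analyzed the spectrum for $n=N=\kappa=1$, where \eqref{ham} is twice their Hamiltonian, and pointed to many oscillators as the next problem. Scattering from one oscillator in three dimensions has recently been studied in \cite{FST}.

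For a large target one must first know how the ground state energy depends on $N$, and whether it stays bounded when the target becomes infinite. On the line a contact force is a form-bounded perturbation, and each oscillator contributes a bounded amount. In three dimensions one meets the Thomas collapse \cite{T,DFT1}, which needs only finitely many particles. The plane is the borderline case. There the Hamiltonian is bounded below for each $N$, but the term by term estimates of \cite{DFT1,DR} give only $-e^{CN}$ for \eqref{ham}.

Two related systems behave in opposite ways. For $N$ identical bosons in which all pairs interact, the binding energy grows exponentially. This was predicted by Hammer and Son \cite{HS} and recently proved by Frank and Seiringer \cite{FS}; see also \cite{LW}. For a sufficiently heavy test particle among $N$ free fermions, it is bounded uniformly in $N$ \cite{GL}. For \eqref{ham} with $\omega=0$ there are numerical results on small clusters \cite{G}, but to our knowledge the order of growth was not known.

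We shall prove that it is a power, with an exponent that depends continuously on the masses. Put
\[
\sigma=1+\kappa,\qquad \ga=n\sigma .
\]
In Section \ref{s:free} we show that the ground state energy for $\omega=0$ satisfies
\begin{equation}\label{law}
E_N=-\big(C_\star+o(1)\big)\,B\,N^{\ga}\qquad(N\to\infty).
\end{equation}
This is Theorem \ref{t:law}. The constant $C_\star=C_\star(n,\kappa)\in(0,\infty)$ is expressed through the renormalized energy of $n$ particles coupled linearly to a Bose field.

In Section \ref{s:conf} we restore the harmonic forces. The law \eqref{law} persists for a target of bounded size. If instead the target fills the plane with density $\rho$, gathering $N$ oscillators at one point costs about $\omega^2N^2/(2\pi\rho)$. Theorem \ref{t:stab} shows that the comparison of this cost with \eqref{law} decides the fate of the infinite system:
\begin{itemize}
\item for one test particle heavier than the oscillators, the energy is bounded uniformly in $N$, and the Hamiltonian of the infinite system exists;
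\item for one lighter test particle, or for $n\geqslant2$, the energy tends to $-\infty$, however weak the contact force and however stiff the oscillators;
\item for one test particle and equal masses, the system is stable if $B<B_c$ and collapses if $B>B_c$, where $B_c=\omega^2/(2\pi\rho C_\star)$.
\end{itemize}
Thus the masses chosen in \cite{CDF} are exactly critical. In Section \ref{s:equal} we show that $0.07<C_\star<0.22$ in that case. We do not decide the single value $B=B_c$.

The exponent can be guessed by a running coupling argument of the kind used in \cite{HS}. Suppose the test particles occupy a region of size $r$ and the other particles a cloud of size $r'\gg r$. Below the length $r$ each pair scatters with its reduced mass, and the coupling at that length is $4\pi\sigma/\log(1/(Br^2))$. Above it the test particles act as one fixed center with $n$ times this coupling. Such a center binds at $\log(r'^2/r^2)=\ga^{-1}\log(1/(Br^2))$. Equating the cost $r^{-2}$ to the gain $N/r'^2$ gives $r^{-2}\sim BN^\ga$.

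The proof has two parts. First, a Schur test that is sharp to leading order in $\log N$ lets us replace the contact force by a force with a very slowly growing momentum cutoff. Schur tests have been used for contact Hamiltonians in \cite{DFT1,MS,GL}; the weights used here are adapted to the logarithm. Second, we replace one soft mode by a number, which turns the cutoff problem into a polaron problem. In this part we use Nelson's renormalization by the Gross transformation \cite{N}, localization of the test particles as in Lieb and Thomas \cite{LT}, and the $c$-number substitution as in \cite{LSY}.

\subsection{Notation}

The numbers $n$ and $\kappa$ are fixed. The letters $C,c$ denote positive constants independent of $N$ and of all cutoffs. We write $\ell=\log N$, and $\ispec$ is the bottom of the spectrum. The Fourier transform is unitary.

The momenta are $Q=(p,k)=(p_1,\dots,p_n,k_1,\dots,k_N)$. The free Hamiltonian $H_0$ is multiplication by $\cE=\kappa|p|^2+|k|^2$.

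Greek indices denote interacting pairs, always written $\al=(i,j)$ and $\be=(i',j')$. The reduced variables $Q_\al$ consist of $P_\al=p_i+k_j$ and the momenta of all the other particles. Thus $dQ=dk_j\,dQ_\al=dp_i\,dQ_\al$, and
\begin{equation}\label{split}
\cE=\cE_\al+\sigma\,|k_j-\kappa P_\al/\sigma|^2,
\end{equation}
where $\cE_\al$ is a positive definite quadratic form in $Q_\al$. We put
\[
S=1+|Q|^2,\qquad S_\al=1+|Q_\al|^2=S+2p_i\cdot k_j ,
\]
so that $\cE_\al+1\geqslant cS_\al$. A charge is a family $\xi=(\xi_\al)$ of functions $\xi_\al(Q_\al)$ with $\|\xi\|^2=\sum_\al\int|\xi_\al|^2dQ_\al<\infty$. Each $\xi_\al$ is also regarded as a function of $Q$.

On the symmetric Fock space over $L^2(\R^2,dk)$ we write $a(f)=\int\overline{f(k)}a_k\,dk$. The number operator is $\cN$, and $\Hf=\int k^2a_k^*a_k\,dk$. We often use the standard bounds
\begin{equation}\label{fock}
a^*(f)a(f)\leqslant\big\|f/|k|\big\|^2\Hf,\qquad \Hf-a(f)-a^*(f)\geqslant-\big\|f/|k|\big\|^2 .
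\end{equation}
In both, only the part of $\Hf$ on the support of $f$ is needed.

\section{The Unconfined Case}\label{s:free}

\subsection{Preliminary Results}\label{s:pre}

In this section $\omega=0$.

\begin{dfn}[Quadratic Form $F_N$]\label{d:form}
For $\la>0$ and a charge $\xi$, let $G_\la\xi$ have Fourier transform $(2\pi)^{-1}(\cE+\la)^{-1}\sum_\al\xi_\al$. The domain $\mathscr D(F_N)$ consists of the functions $\psi=\varphi+G_\la\xi$ with $\varphi\in H^1(\R^{2(n+N)})$ and $\sum_\al\int\log(\cE_\al+1)|\xi_\al|^2dQ_\al<\infty$. On it,
\begin{align*}
F_N[\psi]&=\langle\varphi,(H_0+\la)\varphi\rangle-\la\|\psi\|^2+\Phi_\la[\xi],\\
\Phi_\la[\xi]&=\frac1{4\pi\sigma}\sum_\al\int\log\frac{\cE_\al+\la}{B}\,|\xi_\al|^2dQ_\al-\frac1{4\pi^2}\sum_{\al\neq\be}\int\frac{\overline{\xi_\al}\,\xi_\be}{\cE+\la}\,dQ .
\end{align*}
\end{dfn}

We use the following standard facts \cite{DFT1,DFT2,GH}. The charge is determined by $\psi$. The charge, the domain and the form do not depend on $\la$. The form is closed and bounded below.

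Let $E_N$ be the infimum of $F_N$ on unit vectors, and $E_0=0$. No symmetry is imposed on $\psi$. Since $\varphi$ can be taken to be zero, $E_N\geqslant-\la$ if and only if $\Phi_\la\geqslant0$. Rescaling the momenta by $\sqrt\la$, we obtain
\begin{equation}\label{LN}
E_N=-Be^{L_N},\qquad L_N=\sup_{\|\xi\|=1}\cK[\xi],
\end{equation}
where
\begin{equation}\label{K}
\cK[\xi]=\frac\sigma\pi\sum_{\al\neq\be}\int\frac{\overline{\xi_\al}\,\xi_\be}{\cE+1}\,dQ-\sum_\al\int\log(\cE_\al+1)|\xi_\al|^2dQ_\al .
\end{equation}
Each pair is coupled to $nN-1$ others, but the sum of these couplings is only of order $\log N$.

\begin{lem}[Off-diagonal Terms]\label{l:schur}
For $N\geqslant3$ and every charge $\xi$,
\begin{align}
\frac\sigma\pi\sum_{\al\neq\be}\int\frac{|\xi_\al\xi_\be|}{\cE+1}\,dQ&\leqslant(\ga\ell+C\log\ell)\,\|\xi\|^2,\label{schur1}\\
\sum_{\al\neq\be}\int\frac{|\xi_\al\xi_\be|}{\cE+1}\,\log^2\frac{S_\al}{S_\be}\,dQ&\leqslant C\sqrt\ell\,\|\xi\|^2.\label{schur2}
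\end{align}
\end{lem}

\begin{proof}
Consider first the terms with $j=j'$. There are $n-1$ of them for each $\al$. Here $S_\be\geqslant|p_i|^2$ and $\cE+1\geqslant c(S_\al+|p_i|^2)$. Put $s=S_\al/S_\be$. At fixed $Q_\al$ and for $0<\theta<1$,
\[
\int\frac{s^\theta\,dp_i}{\cE+1}\leqslant C\int\frac{S_\al^\theta\,dp_i}{|p_i|^{2\theta}(S_\al+|p_i|^2)}=C_\theta .
\]
Now use $2|\xi_\al\xi_\be|\leqslant s^{1/2}|\xi_\al|^2+s^{-1/2}|\xi_\be|^2$, the symmetry in $\al,\be$, and $s^{1/2}(1+\log^2s)\leqslant C(s^{1/4}+s^{3/4})$. It follows that these terms contribute at most $C\|\xi\|^2$ to both sums.

For $j\neq j'$ we use $\cE+1\geqslant|k|^2$. Set
\[
u_j=\frac{|k_j|^2}{|k|^2},\qquad h(u)=u+\sqrt{\ve u},\qquad\ve=\frac1{N\ell^2},
\]
and, for a function $m\geqslant0$ on $(0,1)$,
\[
J_m=\sum_{\al,\be:\,j\neq j'}\int|\xi_\al|^2\,m(u_j)\,\frac{h(u_{j'})}{h(u_j)}\,\frac{dQ}{|k|^2}.
\]
Since $\sum_ju_j=1$, the Cauchy--Schwarz inequality gives
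\[
\sum_{j'\neq j}h(u_{j'})\leqslant1-u_j+\ell^{-1}\sqrt{1-u_j}.
\]
At fixed $Q_\al$, the image of the measure $dk_j/|k|^2$ under $k_j\mapsto u_j$ is $\pi\,du/(1-u)$. Hence
\begin{equation}\label{Jm}
J_m\leqslant n\pi\|\xi\|^2\int_0^1\frac{m(u)}{h(u)}\Big(1+\frac1{\ell\sqrt{1-u}}\Big)du .
\end{equation}
We have $\int_0^1du/h(u)=2\log(1+\ve^{-1/2})$, so $J_1\leqslant n\pi(\ell+2\log\ell+C)\|\xi\|^2$. By Cauchy--Schwarz, the terms with $j\neq j'$ contribute at most $(\sigma/\pi)J_1$ to \eqref{schur1}. This proves \eqref{schur1}.

Next, $|S_\al-S|\leqslant2|p||k|\sqrt{u_j}\leqslant\sqrt{u_j}\,S$. With $m(u)=\log^4(1-\sqrt u)$ this gives
\[
\log^2(S_\al/S_\be)\leqslant2\,m(u_j)^{1/2}+2\,m(u_{j'})^{1/2}.
\]
By \eqref{Jm} and $h(u)\geqslant u$ we have $J_m\leqslant C\|\xi\|^2$. By Cauchy--Schwarz again, the terms with $j\neq j'$ contribute at most $4(J_mJ_1)^{1/2}\leqslant C\sqrt\ell\,\|\xi\|^2$ to \eqref{schur2}.
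\end{proof}

We now introduce a model with a cutoff. For $\La>0$ let
\[
(\tau_\al\psi)(Q_\al)=\frac1{2\pi}\int_{|k_j|<\La}\hat\psi\,dk_j,
\]
where the integral is taken at fixed $Q_\al$. This is a bounded operator, and we write $\tau=(\tau_\al)$. For $t\in\R$ and large $N$ define
\begin{equation}\label{cut}
\widetilde H_{N,t}=H_0-g\,\tau^*\tau,\qquad\La=e^{\ell^{1/3}},\qquad\frac{4\pi}{ng}=\ell+t+\frac1\ga\log(\sigma\La^2).
\end{equation}
Let $\widetilde L_N$ be the supremum, over unit charges, of
\[
\widetilde\cK[\xi]=4\pi\sigma\langle\xi,\tau(H_0+1)^{-1}\tau^*\xi\rangle-\log(\sigma\La^2)\|\xi\|^2 .
\]
The Birman--Schwinger principle says that
\begin{equation}\label{BS}
\widetilde H_{N,t}\geqslant-1\quad\Longleftrightarrow\quad\widetilde L_N\leqslant\ga(\ell+t).
\end{equation}

\begin{prop}[Comparison with the Cutoff Model]\label{p:uv}
If $\widetilde L_N-\ga\ell$ is bounded below as $N\to\infty$, then $L_N-\widetilde L_N\to0$.
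\end{prop}

\begin{proof}
The form $\widetilde\cK$ is obtained from \eqref{K} by two changes. The off-diagonal integrals are restricted to $|k_j|,|k_{j'}|<\La$, and $\log(\cE_\al+1)$ is replaced by
\[
d_\al=\log(\sigma\La^2)-\frac\sigma\pi\int_{|k_j|<\La}\frac{dk_j}{\cE+1}.
\]
By \eqref{split}, the integral of $(\sigma/\pi)(\cE+1)^{-1}$ over the disc of radius $r$ centered at $\kappa P_\al/\sigma$ equals $\log(1+\sigma r^2/(\cE_\al+1))$. This disc maximizes the integral among discs of that radius. Therefore
\[
d_\al\geqslant\min\{\log(\cE_\al+1),\log\La^2\}-\log2 .
\]
If $S_\al\leqslant\La$, then $|P_\al|\leqslant\sqrt\La$. Comparison with the centered discs of radii $\La\pm\sqrt\La$ then gives $d_\al=\log(\cE_\al+1)+O(\La^{-1/2})$.

Choose smooth real functions with $f_1^2+f_2^2=1$, $f_1=1$ on $(-\infty,\frac12]$ and $f_1=0$ on $[1,\infty)$. Put $\xi^{(a)}_\al=f_{a,\al}\,\xi_\al$, where $f_{a,\al}=f_a(\log S_\al/\log\La)$. Then
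\[
0\leqslant1-\sum_af_{a,\al}f_{a,\be}=\frac12\sum_a(f_{a,\al}-f_{a,\be})^2\leqslant C\ell^{-2/3}\log^2\frac{S_\al}{S_\be}.
\]
Let $\cK^\#$ be either $\cK$ or $\widetilde\cK$. Estimates \eqref{schur2} and \eqref{schur1} give, respectively,
\begin{gather*}
\cK^\#[\xi]\leqslant\cK^\#[\xi^{(1)}]+\cK^\#[\xi^{(2)}]+C\ell^{-1/6}\|\xi\|^2,\\
\cK^\#[\xi^{(2)}]\leqslant L^-\|\xi^{(2)}\|^2,\qquad L^-=\ga\ell+C\log\ell-\tfrac12\ell^{1/3}.
\end{gather*}

For $\xi^{(1)}$ the off-diagonal parts of the two forms coincide. Indeed, suppose $S_\al,S_\be\leqslant\La$ and $\al\ne\be$. If $j\neq j'$, then $k_j$ is one of the variables $Q_\be$. If $j=j'$, then $k_j=P_\al-p_i$, and $p_i$ is one of the variables $Q_\be$. In both cases $|k_j|\leqslant2\sqrt\La<\La$, and likewise for $k_{j'}$. Hence $|\cK[\xi^{(1)}]-\widetilde\cK[\xi^{(1)}]|\leqslant C\La^{-1/2}\|\xi\|^2$, and we conclude that
\[
L_N\leqslant\max\{\widetilde L_N,L^-\}+o(1),\qquad\widetilde L_N\leqslant\max\{L_N,L^-\}+o(1).
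\]
By assumption $\widetilde L_N-L^-\to\infty$, and the claim follows.
\end{proof}

\subsection{The Limit Model}

In this subsection $0<\de\leqslant\La$ are arbitrary.

\begin{dfn}[Operator $M_b$]
Let $T=\kappa\sum_ip_i^2$. For $b>0$ define, on the tensor product of $L^2(\R^{2n})$ and Fock space,
\[
M_b(\de,\La)=T+\Hf-V_b,\qquad V_b=\frac b{n\sqrt\pi}\sum_{i=1}^n\int_{\de<|k|<\La}\big(e^{ik\cdot x_i}a_k+\hc\big)dk .
\]
Put $\mu_b(\de,\La)=\ispec M_b(\de,\La)$ and
\[
\fe(\de,\La)=\mu_1(\de,\La)+\log\de^{-2}+\frac1\ga\log(\sigma\La^2).
\]
\end{dfn}

Modes outside the annulus can be removed without changing $\mu_b$. By \eqref{fock} and by testing with the vacuum,
\begin{equation}\label{static}
-b^2\log(\La^2/\de^2)\leqslant\mu_b(\de,\La)\leqslant0 .
\end{equation}
A dilation gives $\mu_b(\de,\La)=b^2\mu_1(\de/b,\La/b)$, that is,
\begin{equation}\label{scal}
\mu_b(\de,\La)=b^2\Big[\fe\Big(\frac\de b,\frac\La b\Big)-\log\frac{b^2}{\de^2}-\frac1\ga\log\frac{\sigma\La^2}{b^2}\Big].
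\end{equation}
The infrared and the ultraviolet divergence have different coefficients. Their ratio is the exponent in \eqref{law}.

\begin{prop}[Renormalized Energy of $M_1$]\label{p:nelson}
The function $\fe(\de,\La)$ is bounded on $\{\de\leqslant1\leqslant\La\}$. It has a finite limit $\fe=\fe_{n,\kappa}$ as $(\de,\La)\to(0,\infty)$.
\end{prop}

\begin{proof}
Applying \eqref{fock} to a shell $\de'<|k|<\de$ shows that $\fe(\de,\La)$ increases as $\de$ decreases. Take a fixed smooth, compactly supported state of the test particles, and the coherent state with amplitude $\pi^{-1/2}k^{-2}\one_{\{\de<|k|<1\}}$. Using $\cos(k\cdot x)\geqslant1-k^2x^2/2$ and \eqref{static}, we find
\begin{equation}\label{rough}
-\log\La^2\leqslant\mu_1(\de,\La)+\log\de^{-2}\leqslant C\qquad(\de\leqslant1\leqslant\La).
\end{equation}
It therefore suffices to prove that, for large $\La_0$,
\begin{equation}\label{cauchy}
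|\fe(\de,\La)-\fe(\de,\La_0)|\leqslant C\La_0^{-1}\log\La_0\qquad(\de\leqslant1,\ \La\geqslant\La_0).
\end{equation}

We follow \cite{N}. Let
\[
f(k)=\frac{\one_{\{\La_0<|k|<\La\}}}{n\sqrt\pi\,\sigma k^2},\qquad f_x(k)=f(k)\sum_ie^{-ik\cdot x_i},\qquad Z_i=\int kf(k)e^{ik\cdot x_i}a_k\,dk .
\]
The unitary $U=\exp(a^*(f_x)-a(f_x))$ preserves the form domain of $T+\Hf$. It satisfies $U^*a_kU=a_k+f_x(k)$ and $U^*p_iU=p_i-Z_i-Z_i^*$. On expanding, the coupling to the shell $\La_0<|k|<\La$ cancels. The constant term is $-n\sigma\|kf\|^2=-\ga^{-1}\log(\La^2/\La_0^2)$. Thus
\[
U^*M_1(\de,\La)U=M_1(\de,\La_0)-\frac1\ga\log\frac{\La^2}{\La_0^2}+\mathcal R,
\]
where
\[
\mathcal R=\kappa\sum_i\big(-2p_i\cdot Z_i+Z_i^2+Z_i^*\cdot Z_i+\hc\big)+(1-2\sigma)\sum_{i\neq i'}w(x_i-x_{i'})
\]
and $w(x)=\int k^2f(k)^2e^{ik\cdot x}dk$.

Let $\Hf'$ and $\cN'\leqslant\Hf'$ be the energy and the number of the bosons with $|k|>\La_0$. We have $\|w\|_2\leqslant C\La_0^{-1}$, so $|w|\leqslant C\La_0^{-1}(1-\Delta)$ by Sobolev's inequality. By \eqref{fock}, $Z_i^*\cdot Z_i\leqslant C\La_0^{-2}\Hf'$. Finally, by Cauchy--Schwarz and $2|k||q|\leqslant k^2+q^2$,
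\begin{align*}
\|Z_i^2\Psi\|^2&\leqslant\Big(\int|k|f^2dk\Big)^2\iint_{|k|,|q|>\La_0}|k||q|\,\|a_ka_q\Psi\|^2dk\,dq\\
&\leqslant C\La_0^{-2}\langle\Psi,(\cN'-1)\Hf'\Psi\rangle .
\end{align*}
As $Z_i^2$ lowers $\cN'$ by two, this gives $\|(\cN'+1)^{-1/2}Z_i^2\Psi\|\leqslant C\La_0^{-1}\|(\Hf')^{1/2}\Psi\|$. Altogether,
\[
\pm\mathcal R\leqslant C\La_0^{-1}(T+\Hf'+1).
\]

By \eqref{fock}, the operator $M'=M_1(\de,\La_0)+\log(\La_0^2/\de^2)$ satisfies $M'\geqslant T+\Hf'$. By \eqref{rough}, $\ispec M'\leqslant C+\log\La_0^2$. The left side of \eqref{cauchy} equals $|\ispec(M'+\mathcal R)-\ispec M'|$, and \eqref{cauchy} follows.
\end{proof}

The constant in \eqref{law} is
\begin{equation}\label{Cstar}
C_\star=\frac1\ga\exp\big(\ga(1-\fe)-1\big).
\end{equation}
It arises from the elementary minimization
\begin{equation}\label{min}
\min_{b>0}\;b^2\Big[\frac1\ga\log b^2+t-1+\fe\Big]=-C_\star e^{-\ga t}.
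\end{equation}

\subsection{Spectral Analysis}

We first treat the cutoff model.

\begin{prop}[Ground State Energy of $\widetilde H_{N,t}$]\label{p:cut}
For every $t\in\R$,
\[
\lim_{N\to\infty}\ispec\widetilde H_{N,t}=-C_\star e^{-\ga t}.
\]
\end{prop}

\begin{proof}
We use the parameters
\[
\La=e^{\ell^{1/3}},\qquad D=e^{\ell^{2/5}},\qquad\de=D^{-2}.
\]
The numbers $\La$, $D$ and $\de^{-1}$ grow faster than any power of $\ell$ and more slowly than any power of $N$. Also $g=O(\ell^{-1})$.

\smallskip
\emph{Step 1: reductions.} Replace $\hat\psi$ by the root mean square of $|\hat\psi|$ over the permutations of $k_1,\dots,k_N$. This preserves the norm and the kinetic energy, and by Minkowski's inequality it does not decrease $\|\tau\psi\|$. Hence $\ispec\widetilde H_{N,t}$ is the bottom of the spectrum of
\[
\mathbb H=T+\Hf-g\sum_ia^*(v_{x_i})a(v_{x_i}),\qquad v_x(k)=\frac1{2\pi}e^{-ik\cdot x}\one_{\{|k|<\La\}},
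\]
in the sector $\cN=N$. For fixed $g$ and $\La$, adding a particle of arbitrarily small kinetic energy shows that this bottom does not increase with the particle number. So
\begin{equation}\label{sectors}
\mathbb H\geqslant\ispec\widetilde H_{N,t}\quad\text{on }\{\cN\leqslant N\},\qquad\ispec\widetilde H_{N,t}\leqslant0 .
\end{equation}

By the IMS formula, we can localize each test particle in a disc of radius $D$ at a cost $CD^{-2}$. This applies to $\mathbb H$ and to $M_b$, and it commutes with $\cN$. If two of the centers are more than $3D$ apart, we call the localized state \emph{separated}. Then $|x_i-x_{i'}|\geqslant D$ on its support for some $i\neq i'$. Otherwise we translate the whole system so that $|x_i|\leqslant4D$ for all $i$, and call the state \emph{centered}.

The Bessel function $J_0(r)$ is bounded by $Cr^{-1/2}$. Integration in polar coordinates therefore gives
\begin{equation}\label{bessel}
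\Big|\int_{1/D<|k|<\La}\frac{e^{ik\cdot z}}{k^2+\nu}\,dk\Big|\leqslant C\qquad(|z|\geqslant D,\ \nu\geqslant0).
\end{equation}

\smallskip
\emph{Step 2: lower bound for separated states.} Fix $x_1,\dots,x_n$ and take $\nu=1/(N\ell)$. Consider the $n\times n$ matrix $\Gamma_{ii'}=4\pi\langle v_{x_i},(k^2+\nu)^{-1}v_{x_{i'}}\rangle$. All its entries have modulus at most
\[
m=\log(1+\La^2/\nu)=\ell+O(\ell^{1/3}).
\]
By \eqref{bessel}, two of them have modulus at most $\log(1+D^{-2}\nu^{-1})+C\leqslant m-2\ell^{2/5}$. The Hilbert--Schmidt bound gives, for large $N$,
\[
\|\Gamma\|\leqslant(n^2m^2-4m\ell^{2/5})^{1/2}\leqslant nm-\frac2n\ell^{2/5}<\frac{4\pi}g .
\]
Thus $k^2+\nu\geqslant g\sum_i|v_{x_i}\rangle\langle v_{x_i}|$ on the one-particle space. A normalized separated state with $\cN=N$ therefore has energy at least $-\nu N=-1/\ell$.

\smallskip
\emph{Step 3: lower bound for centered states.} Write $\Hf=\Hf^<+\Hf^>$ according to $|k|\leqslant\de$ or $|k|>\de$. Decompose $a(v_{x_i})=A+A_i^>+A_i'$, where
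\[
A=\frac1{2\pi}\int_{|k|\leqslant\de}a_k\,dk,\qquad A_i^>=\frac1{2\pi}\int_{\de<|k|<\La}e^{ik\cdot x_i}a_k\,dk .
\]
The remainder $A_i'$ contains the factor $e^{ik\cdot x_i}-1$ with $|k|\leqslant\de$. On centered states \eqref{fock} gives
\[
(A_i')^*A_i'\leqslant CD^2\de^2\Hf^<=CD^{-2}\Hf^<,\qquad(A_i^>)^*A_i^>\leqslant C\ell^{2/5}\Hf^> .
\]
Put $g'=(1+D^{-1})g$. Separating $A_i'$ by the Cauchy--Schwarz inequality with weight $D$, we get $\mathbb H\geqslant\mathbb H^<+\mathbb H^>$ on centered states, where
\begin{align*}
\mathbb H^<&=(1-D^{-1})\Hf^<-ng'A^*A,\\
\mathbb H^>&=T+(1-\eta)\Hf^>-g'\sum_i\big(A^*A_i^>+\hc\big),\qquad\eta=C\ell^{-3/5}.
\end{align*}

We have $A=(4\pi)^{-1/2}\de\,a_0$, where $a_0$ annihilates a normalized mode. Let $|z\rangle$, $z\in\mathbb C$, be the coherent states of this mode. For a unit vector $\Psi$ with $\cN=N$, put $\Psi_z=|z\rangle\langle z|\Psi$. Then $\int\|\Psi_z\|^2dz/\pi=1$.

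The operator $\mathbb H^<+\mathbb H^>$ contains $a_0$ only through terms linear in $a_0$ or $a_0^*$, and through $a_0^*a_0$ with a scalar coefficient at most $\de^2$. Since
\[
a_0=\int z\,|z\rangle\langle z|\,\frac{dz}\pi,\qquad a_0^*a_0=\int(|z|^2-1)\,|z\rangle\langle z|\,\frac{dz}\pi,
\]
it follows that
\begin{equation}\label{cnumber}
\langle\Psi,(\mathbb H^<+\mathbb H^>)\Psi\rangle\geqslant\int\langle\Psi_z,(\mathbb H^<+\mathbb H^>)\Psi_z\rangle\frac{dz}\pi-\de^2 .
\end{equation}

Fix $z\neq0$ and let $\langle\cdot\rangle_z$ be the normalized expectation in $\Psi_z$. We have $A\Psi_z=\zeta\Psi_z$ with $\zeta=(4\pi)^{-1/2}\de z$, and $\langle\cN\rangle_z\leqslant N+|z|^2$. Define $b$ by $\sqrt{4\pi}\,b=ng'|\zeta|$. Let $b_0$ be the point of $[\ell^{-1},\La]$ nearest to $b$, and choose
\[
\nu=\frac{b_0^2}N,\qquad I=\frac1{4\pi}\log\Big(1+\frac{\de^2}\nu\Big).
\]
It is essential that the multiplier $\nu$ may depend on $z$. All the terms $o(1)$ below are uniform in $z$.

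By Cauchy--Schwarz, $A^*A\leqslant I(\Hf^<+\nu\cN)$. Put $I'=I/(1-D^{-1})$ and use $1/I'\geqslant2ng'-(ng')^2I'$. This gives
\[
\langle\mathbb H^<\rangle_z\geqslant\Big(\frac1{I'}-ng'\Big)|\zeta|^2-\nu(N+|z|^2)\geqslant b^2\Big(\frac{4\pi}{ng'}-4\pi I'\Big)-\nu(N+|z|^2).
\]
Here $4\pi I'=\ell+\log(\de^2/b_0^2)+o(1)$, and $\nu|z|^2\leqslant C\La^2\ell^2b^2/(\de^2N)=o(1)b^2$. By \eqref{cut},
\begin{equation}\label{soft}
\langle\mathbb H^<\rangle_z\geqslant b^2\Big[t+\frac1\ga\log(\sigma\La^2)+\log\frac{b_0^2}{\de^2}-o(1)\Big]-b_0^2 .
\end{equation}

In $\langle\mathbb H^>\rangle_z$ we can replace $A$ by $\zeta$. After a change of phase of the field, the resulting operator is
\[
T+(1-\eta)\Hf^>-V_b=(1-2\eta)(T+\Hf^>-V_b)+2\eta\big(T+\tfrac12\Hf^>-V_b\big).
\]
Now $\mu_b\leqslant0$, and $\eta\log(\La^2/\de^2)=O(\ell^{-1/5})$. So \eqref{fock} yields
\begin{equation}\label{hard}
\langle\mathbb H^>\rangle_z\geqslant\mu_b(\de,\La)-o(1)\,b^2 .
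\end{equation}

We add \eqref{soft} and \eqref{hard} and distinguish three cases.
\begin{itemize}
\item If $b<\ell^{-1}$, the sum is at least $-o(1)$ by \eqref{static}.
\item If $b>\La$, it is at least $b^2[t-1+\ga^{-1}\log(\sigma\La^2)-o(1)]\geqslant0$, again by \eqref{static}.
\item If $\ell^{-1}\leqslant b\leqslant\La$, then by \eqref{scal} it is at least
\[
b^2\Big[\frac1\ga\log b^2+t-1+\fe\Big(\frac\de b,\frac\La b\Big)-o(1)\Big].
\]
By Proposition \ref{p:nelson} this is positive when $b$ exceeds a fixed constant. For the remaining $b$ we have $\fe(\de/b,\La/b)\to\fe$ uniformly, and \eqref{min} applies.
\end{itemize}
With \eqref{cnumber} and Steps 1 and 2, this proves $\ispec\widetilde H_{N,t}\geqslant-C_\star e^{-\ga t}-o(1)$.

\smallskip
\emph{Step 4: upper bound.} Let $b$ be the minimizer in \eqref{min}. We consider $M_b=M_b(\de,\La)$ on the modes $\de<|k|<\La$ only, and write $\mu_b=\mu_b(\de,\La)$. We claim that there is a centered unit vector $\Theta$, supported in $\cN\leqslant\sqrt N$, with $\langle\Theta,M_b\Theta\rangle\leqslant\mu_b+o(1)$.

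Start from a unit vector with energy at most $\mu_b+\ell^{-1}$. Since $M_b\geqslant\frac12\de^2\cN-C\ell$, it satisfies $\langle\cN\rangle\leqslant C\ell\de^{-2}$. Let $m=\lfloor\sqrt N\rfloor$. The sectors $\cN\geqslant m$ have total weight at most $\langle\cN\rangle/m=o(1)$. The matrix element of $V_b$ between the sectors $m$ and $m+1$ is at most $C\La\sqrt m\,\langle\cN\rangle/m=o(1)$. As $M_b-\mu_b\geqslant0$, projecting onto $\cN\leqslant m$ and normalizing gives energy $\mu_b+o(1)$.

Now localize as in Step 1. By \eqref{fock} and \eqref{bessel}, a separated state has energy at least
\[
-b^2\Big[\log\frac{\La^2}{\de^2}-\frac2{n^2}\log D^2+C\Big].
\]
On the other hand $\mu_b\leqslant-b^2\log\de^{-2}$ for large $N$, by \eqref{scal}. Since $\log D\gg\log\La$, a localized state with energy $\mu_b+o(1)$ cannot be separated. This proves the claim.

Let $\Psi$ be the product of $\Theta$ and the coherent state with amplitude
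\[
u(k)=\frac b{\sqrt\pi}\,\frac{\one_{\{|k|\leqslant\de\}}}{k^2+\nu},\qquad\nu=(1+\ell^{-1})\frac{b^2}N .
\]
For each $a=a(v_{x_i})$ use $-ga^*a\leqslant s^2/g-s(a+a^*)$, with $s=\sqrt{4\pi}\,b/n$. Since $\Theta$ is centered,
\begin{align*}
\langle\Psi,\mathbb H\Psi\rangle&\leqslant\langle\Theta,M_b\Theta\rangle+\frac{4\pi b^2}{ng}+\int\Big(k^2u^2-\frac{2b}{\sqrt\pi}u\Big)dk+CD^2\de^2\\
&\leqslant\mu_b+b^2\Big[\frac{4\pi}{ng}-\log\frac{\de^2}\nu-1\Big]+o(1).
\end{align*}
By \eqref{cut}, \eqref{scal} and \eqref{min}, the last expression is $-C_\star e^{-\ga t}+o(1)$.

It remains to control the particle number. In $\Psi$ it is at most $\sqrt N$ plus a Poisson variable of mean $\|u\|^2\leqslant N/(1+\ell^{-1})$. Hence
\[
\langle\Psi,\cN\,\one_{\{\cN>N\}}\Psi\rangle\leqslant CNe^{-cN/\ell^2}.
\]
The operator $\mathbb H$ commutes with $\cN$ and satisfies $\mathbb H\geqslant-\La^2\cN$. By \eqref{sectors}, $\langle\Psi,\mathbb H\Psi\rangle\geqslant\ispec\widetilde H_{N,t}-o(1)$. This completes the proof.
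\end{proof}

We can now return to the contact interaction.

\begin{teo}[Ground State Asymptotics as $N\to\infty$]\label{t:law}
For all $n\geqslant1$, $\kappa>0$ and $B>0$,
\[
\lim_{N\to\infty}\frac{E_N}{N^{n(1+\kappa)}}=-C_\star B,
\]
where $C_\star\in(0,\infty)$ is given by \eqref{Cstar}.
\end{teo}

\begin{proof}
By Proposition \ref{p:cut}, the inequality $\widetilde H_{N,t}\geqslant-1$ holds for large $N$ if $\ga t>\log C_\star$, and fails for large $N$ if $\ga t<\log C_\star$. By \eqref{BS}, $\widetilde L_N-\ga\ell\to\log C_\star$. Proposition \ref{p:uv} gives the same limit for $L_N-\ga\ell$, and \eqref{LN} gives the result.
\end{proof}

The symmetrization of Step 1 shows that the low energy comes from states symmetric in the $y_j$. In this sense Theorem \ref{t:law} is the bosonic counterpart of \cite{GL}. A fixed center binds $N$ such particles with energy $-NB$, whereas a mobile one, however heavy, binds them with an energy that grows faster than $N$.

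\section{The Confined Case}\label{s:conf}

\subsection{Preliminary Results}\label{s:pre2}

Now let $\omega>0$. Constants may depend on $\omega$, on $B$ and on the sequence $(R_j)$. We put $h_j=-\Delta_{y_j}+\omega^2|y_j-R_j|^2-2\omega\geqslant0$ and denote its ground state by $\Omega_j$.

\begin{dfn}[Operator $H_N^\omega$]
The operator $H_N^\omega$ is the self-adjoint operator associated with
\[
F_N^\omega[\psi]=F_N[\psi]+\sum_{j=1}^N\big\langle\psi,(\omega^2|y_j-R_j|^2-2\omega)\psi\big\rangle
\]
on $\{\psi\in\mathscr D(F_N):|y|\psi\in L^2\}$. We put $E_N^\omega=\ispec H_N^\omega$.
\end{dfn}

This form is densely defined. It is closed because it is a sum of closed semibounded forms. It extends the form without interaction, so $E_N^\omega\leqslant0$.

We need two facts expressing the locality of the contact force. In position space, $(H_0+\la)G_\la\xi$ is a sum of measures on the planes $\Pi_\al=\{x_i=y_j\}$. Their densities are the inverse Fourier transforms of the $\xi_\al$. We write $\chi\xi$ for the charge obtained by multiplying each density by $\chi|_{\Pi_\al}$.

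\begin{lem}[Localization Formula]\label{l:ims}
Let $\chi$ be real, smooth, and bounded together with all its derivatives. If $\psi\in\mathscr D(F_N)$ has charge $\xi$, then $\chi\psi\in\mathscr D(F_N)$ has charge $\chi\xi$, and
\[
F_N[\chi\psi]=\operatorname{Re}F_N(\chi^2\psi,\psi)+\big\langle\psi,(\kappa|\nabla_x\chi|^2+|\nabla_y\chi|^2)\psi\big\rangle .
\]
\end{lem}

\begin{proof}
On $L^2(\Pi_\al)$, the commutator
\[
[\log(\cE_\al+\la),\chi]=\int_\la^\infty(\cE_\al+s)^{-1}[\cE_\al,\chi](\cE_\al+s)^{-1}ds
\]
has norm $O(\la^{-1/2})$ as $\la\to\infty$. In particular $\chi\xi$ is an admissible charge.

The operator $X=[H_0,\chi]$ is antisymmetric and of first order. If $\psi=\varphi+G_\la\xi$, then
\[
\chi\psi=\big(\chi\varphi+(H_0+\la)^{-1}XG_\la\xi\big)+G_\la(\chi\xi),
\]
and the bracket belongs to $H^1$. This proves the first assertion.

By \eqref{split}, $G_\la\xi\in H^{1/2}$, and $G_\la\xi\to0$ in $H^{1/2}$ as $\la\to\infty$. Let $\psi'\in\mathscr D(F_N)$ have charge $\xi'$. Inserting the above decomposition in Definition \ref{d:form}, we find
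\begin{multline*}
F_N(\psi',\chi\psi)-F_N(\chi\psi',\psi)-\langle\psi',X\psi\rangle\\
=\Phi_\la(\xi',\chi\xi)-\Phi_\la(\chi\xi',\xi)-\langle G_\la\xi',XG_\la\xi\rangle .
\end{multline*}
The left side does not depend on $\la$. The right side tends to zero as $\la\to\infty$: the diagonal part of $\Phi_\la$ contributes the commutator above, and the off-diagonal part vanishes by dominated convergence. So both sides are zero. Now take $\psi'=\chi\psi$ and the real part.
\end{proof}

\begin{lem}[Vanishing Charges]\label{l:spect}
\mbox{}
\begin{enumerate}
\item[(a)] Let $J\subset\{1,\dots,N\}$. The restriction of $F_N$ to the functions with $\xi_{(i,j)}=0$ for all $j\notin J$ is the sum of $F_{|J|}$, acting on $x$ and $(y_j)_{j\in J}$, and the form of $-\sum_{j\notin J}\Delta_{y_j}$.
\item[(b)] Divide the particles into groups, and suppose $\xi_\al=0$ whenever $\al$ joins two different groups. Then $F_N[\psi]$ is unchanged when the groups are translated independently.
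\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $q=(k_j)_{j\notin J}$. In this fiber, Definition \ref{d:form} for $F_N+\la$ is Definition \ref{d:form} for $F_{|J|}+\la+q^2$, written with the parameter $\la+q^2$. Integrate over $q$. The domains agree because, for large $\la$, the form $\Phi_{\la+q^2}$ is comparable to its diagonal part, uniformly in $q$.

(b) The translation multiplies $\hat\psi$ by a phase that depends only on the total momenta of the groups. For each $\al$ with $\xi_\al\neq0$, this phase is a function of $Q_\al$. So $\hat\varphi$ and all the $\xi_\al$ are multiplied by the same phase, which drops out of the form.
\end{proof}

\subsection{Spectral Analysis}

We say that the target has \emph{density} $\rho>0$ if
\begin{equation}\label{dens}
\#\{j:|R_j-x|\leqslant r\}=(\rho+o(1))\pi r^2\qquad(r\to\infty),\quad\text{uniformly in }x\in\R^2 .
\end{equation}
In that case we label the sites by increasing $|R_j|$. Every periodic crystal satisfies \eqref{dens}.

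\begin{prop}[Bounds on $E_N^\omega$]\label{p:bounds}
For arbitrary equilibrium positions,
\begin{equation}\label{b1}
E_N-2\omega N\leqslant E_N^\omega\leqslant E_N+CN+\omega^2\sum_{j=1}^N(|R_j|+4n+1)^2 .
\end{equation}
If $n=1$ and the target has density $\rho$, then also
\begin{equation}\label{b2}
E_N^\omega\geqslant\min_{0\leqslant m\leqslant N}\big\{E_m+\omega^2v(m)-Cm\big\}-C,
\end{equation}
where
\[
v(m)=\inf_{x\in\R^2}\ \inf_{|J|=m}\ \sum_{j\in J}(|R_j-x|-2)_+^2 .
\]
\end{prop}

\begin{proof}
The first inequality in \eqref{b1} is clear. For the second, take a unit vector with $F_N[\psi]<E_N+1$. We may assume that it has compact support. To see this, apply Lemma \ref{l:ims} to a partition $\chi_1^2+\chi_2^2=1$ adapted to a very large ball, and use $F_N[\chi_2\psi]\geqslant E_N\|\chi_2\psi\|^2\to0$.

Next use a periodic partition of unity in each variable. Only finitely many terms occur. By Lemma \ref{l:ims} we obtain a unit vector with $F_N[\psi]\leqslant E_N+CN$ in which each particle is confined to a disc of radius one.

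Join a test particle to an oscillator when their closed discs meet. Charges between different connected components vanish. A path without repetitions has at most $2n$ edges, so the centers in one component are within $4n$ of one another. By Lemma \ref{l:spect}(b) we can translate the components, without changing $F_N[\psi]$, so that $|y_j|\leqslant4n+1$ for all $j$. This proves \eqref{b1}.

Now let $n=1$. Choose smooth functions on $\R^2$ with $\theta_0^2+\theta_1^2=1$, such that $\theta_1(z)=1$ for $|z|\leqslant1$ and $\theta_1(z)=0$ for $|z|\geqslant2$. For $J\subset\{1,\dots,N\}$ put
\[
\chi_J=\prod_{j\in J}\theta_1(y_j-x)\prod_{j\notin J}\theta_0(y_j-x),\qquad\psi_J=\chi_J\psi .
\]
Then $\sum_J\chi_J^2=1$. Since $\theta_0\nabla\theta_0+\theta_1\nabla\theta_1=0$, the mixed terms cancel in the localization error:
\[
\sum_J\big(\kappa|\nabla_x\chi_J|^2+|\nabla_y\chi_J|^2\big)=\sigma\sum_j\big(|\nabla\theta_0|^2+|\nabla\theta_1|^2\big)(y_j-x)\leqslant\sum_jW_j,
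\]
where $W_j=C\,\one_{\{|y_j-x|\leqslant2\}}$.

The charges of $\psi_J$ vanish for $j\notin J$. On the support of $\psi_J$ we have $|y_j-R_j|\geqslant|R_j-x|-2$ for $j\in J$. Lemmas \ref{l:ims} and \ref{l:spect}(a) therefore give
\[
F_N^\omega[\psi]\geqslant\sum_J\Big\{\big(E_{|J|}+\omega^2v(|J|)-C|J|\big)\|\psi_J\|^2+\sum_{j\notin J}\langle\psi_J,(h_j-W_j)\psi_J\rangle\Big\}.
\]

To bound the last sum, fix $x$ and let $d=|R_j-x|$. For large $d$ we have $W_j\leqslant Cd^{-2}(h_j+2\omega)$. On $\Omega_j^\perp$ we have $h_j\geqslant2\omega$, so $2W_j\leqslant h_j$ as forms on that subspace. Splitting a vector into its components along $\Omega_j$ and orthogonal to it, we get
\[
h_j-W_j\geqslant-2\langle\Omega_j,W_j\Omega_j\rangle\geqslant-Ce^{-cd^2}.
\]
For bounded $d$ the resulting estimate holds trivially. By \eqref{dens}, $\sum_je^{-c|R_j-x|^2}$ is bounded uniformly in $x$. This proves \eqref{b2}.
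\end{proof}

Since $\ga>1$, Theorem \ref{t:law} and \eqref{b1} show that
\begin{equation}\label{bounded}
E_N^\omega=-(C_\star+o(1))BN^\ga\qquad\text{whenever}\quad\sum_{j\leqslant N}|R_j|^2=o(N^\ga).
\end{equation}
This covers every target contained in a fixed region.

To describe an infinite target, let $\mathscr H_\infty$ be the tensor product of $L^2(\R^{2n})$ with the infinite tensor product of the oscillator spaces, taken with respect to the vectors $\Omega_j$. On it we define $\widehat H_N^\omega=H_N^\omega+\sum_{j>N}h_j$.

\begin{teo}[Stability and Collapse of an Infinite Target]\label{t:stab}
Suppose the target has density $\rho$. For $n=\kappa=1$ put $B_c=\omega^2/(2\pi\rho\,C_\star)$.
\begin{enumerate}
\item[(i)] Let $n=1$, and suppose that $\kappa<1$, or that $\kappa=1$ and $B<B_c$. Then $\inf_NE_N^\omega>-\infty$. Moreover $\widehat H_N^\omega$ converges in the strong resolvent sense to a self-adjoint operator on $\mathscr H_\infty$ that is bounded below.
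\item[(ii)] If $n=\kappa=1$ and $B>B_c$, then $E_N^\omega/N^2\to-C_\star(B-B_c)$.
\item[(iii)] If $n=1$ and $\kappa>1$, or if $n\geqslant2$, then $E_N^\omega/N^{n(1+\kappa)}\to-C_\star B$.
\end{enumerate}
\end{teo}

\begin{proof}
By \eqref{dens}, the squared distance from $x$ to the $m$-th nearest site is $(1+o(1))m/(\pi\rho)$, uniformly in $x$. Hence
\[
v(m)=(1+o(1))\frac{m^2}{2\pi\rho},\qquad\sum_{j\leqslant N}(|R_j|+4n+1)^2=(1+o(1))\frac{N^2}{2\pi\rho}.
\]
In case (iii) we have $\ga>2$, and \eqref{bounded} applies.

For $n=1$ and $\kappa\leqslant1$, Theorem \ref{t:law} shows that the expression minimized in \eqref{b2} is
\[
-C_\star Bm^{1+\kappa}+\frac{\omega^2}{2\pi\rho}m^2+o(m^2)\qquad(m\to\infty).
\]
In case (ii) its minimum over $m\leqslant N$ is $-C_\star(B-B_c)N^2+o(N^2)$. This matches the upper bound in \eqref{b1}. In case (i) the expression tends to $+\infty$, so $E_N^\omega$ is bounded below.

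Finally, by Lemma \ref{l:spect}(a), the form of $\widehat H_{N+1}^\omega$ extends that of $\widehat H_N^\omega$. In case (i) we thus have a nonincreasing sequence of closed, densely defined forms with a common lower bound. The associated operators converge in the strong resolvent sense to a self-adjoint operator with the same lower bound, by the monotone convergence theorem for forms \cite{S}.
\end{proof}

\section{The Equal Mass Case}\label{s:equal}

For $n=\kappa=1$ the constant $C_\star=\frac12e^{1-2\fe}$ fixes the position of the transition, so it is useful to have explicit bounds. We denote Euler's constant by $\ga_{\rm E}$.

\begin{prop}[Bounds on $C_\star$]\label{p:num}
For $n=\kappa=1$,
\[
0.07<\frac{e^{-\ga_{\rm E}}}8\leqslant C_\star\leqslant\frac{\pi e^{3/2}}{64}<0.22 .
\]
\end{prop}

\begin{proof}
All functions of $k$ are restricted to $\de<|k|<\La$. We write $s=k^2$, and integrals over $s$ run from $\de^2$ to $\La^2$.

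Take a test particle wave function proportional to $e^{-x^2/4}$, and the $x$-dependent coherent state with amplitude $f_1(k)e^{-ik\cdot x}+f_2(k)$, where $f_1,f_2$ are real and radial. With $q=e^{-k^2/2}$, the expectation of $M_1$ is
\[
\frac12+\int\Big[k^2\big(2f_1^2+2qf_1f_2+f_2^2\big)-\frac2{\sqrt\pi}(f_1+qf_2)\Big]dk .
\]
Pointwise minimization gives
\[
\mu_1\leqslant\frac12-\int\frac{ds}{s(2-e^{-s})}.
\]
By Jensen's inequality, $(2-e^{-s})^{-1}=\sum_{m\geqslant0}2^{-m-1}e^{-ms}\geqslant\frac12(1+e^{-2s})$. Hence $\fe\leqslant\frac12+\log2+\frac12\ga_{\rm E}$. This is the lower bound on $C_\star$.

For the other bound we use the commutator method of Lieb and Yamazaki \cite{LY}. For a real radial function $w$ put $\phi(w)=\pi^{-1/2}\int w(k)(e^{ik\cdot x}a_k+\hc)\,dk$, so that $V_1=\phi(1)$. Let
\[
m=\frac\pi4,\qquad h=\frac s{\sqrt{s^2+m^2}},\qquad Z=\int\frac{k\,h}{2\sqrt\pi\,k^2}\,e^{ik\cdot x}a_k\,dk,\qquad Y=i(Z-Z^*).
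\]
Then $0\leqslant(p+iY)^*\cdot(p+iY)=p^2+Y^2-\phi(h/2)$. Consequently
\[
M_1\geqslant\Hf-Y_1^2-Y_2^2-\phi(1-h/2).
\]
At fixed $x$ the right side is unitarily equivalent to its value at $x=0$. There the three perturbations act on modes with different parities in $(k_1,k_2)$, so their ground state energies add. The linear term contributes $-\int(1-h/2)^2ds/s$.

Let $w_r=k_rh/(2\sqrt\pi k^2)$, $r=1,2$. The operator $\Hf-Y_r^2$ describes oscillators whose squared frequency operator is $k^4-4\big||k|w_r\big\rangle\big\langle|k|w_r\big|$. Its ground state energy is half the trace of the change in the frequency operator (see, e.g., \cite{D}). For a rank one perturbation this equals
\[
\frac1{2\pi}\int_0^\infty\log(1-P(z))\,dz,\qquad P(z)=\frac12\int\frac{h^2\,ds}{s^2+z^2}<\frac m{m+z}.
\]
The bound $P(0)<1$ ensures that the squared frequency operator is positive. We have $\int_0^\infty P\,dz=\frac\pi4\int h^2ds/s$. Since $\log(1-P)+P$ decreases in $P$,
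\[
\int_0^\infty\big(\log(1-P)+P\big)dz\geqslant\int_0^\infty\Big(\log\frac z{m+z}+\frac m{m+z}\Big)dz=-m .
\]
Adding the three contributions, we obtain
\begin{align*}
\mu_1&\geqslant-\frac14-\int\Big(1-h+\frac{h^2}2\Big)\frac{ds}s\\
&=-\frac14-\log\de^{-2}-\frac12\log(m\La^2)+\log2+o(1).
\end{align*}
Thus $2\fe\geqslant-\frac12+\log(32/\pi)$, which is the upper bound on $C_\star$.
\end{proof}

By Theorem \ref{t:stab}, the infinite equal mass Rayleigh gas is therefore stable if $\rho B\leqslant0.72\,\omega^2$, and it collapses if $\rho B\geqslant2.3\,\omega^2$.

\section{Conclusions and Perspectives}

In the plane, $n$ mobile test particles bind $N$ oscillators with an energy asymptotic to $-C_\star BN^{n(1+\kappa)}$. The exponent comes from recoil, which is felt at short distances and not at long ones. An infinite harmonic target resists with an energy of order $N^2$. The Rayleigh gas with one test particle therefore has an infinite volume Hamiltonian that is bounded below when the test particle is the heavier one, and its energy diverges when the test particle is the lighter one. At equal masses the outcome depends on the dimensionless ratio $\rho B/\omega^2$.

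Some questions remain. At $B=B_c$ our estimates give only $E_N^\omega=o(N^2)$, and deciding this case requires the next term in \eqref{law}. If $n$ grows with $N$, we expect the power law to cross over to an exponential law of the type found in \cite{FS}. Finally, Theorem \ref{t:stab}(i) provides a self-adjoint Hamiltonian for a particle in an infinite crystal of oscillators with contact forces. Its band structure and its inelastic scattering can now be studied.

\end{document}
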